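\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Cov}{Cov}

\title{The Clustering Coefficient of a Scale-Free Random Graph with Arbitrary Attractiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study M\'ori's preferential attachment graph for every value $\beta>-1$ of the attractiveness. We find one formula for the expected clustering coefficient that holds uniformly as $\beta$ passes through zero. For fixed $\beta\ne0$ we show that the expectation is $(\kappa\log n+\kappa')/n$, with $\kappa$ explicit, up to a polynomially smaller error. Eggemann and Noble~\cite{EN} had obtained the leading term for $\beta>0$. When $\beta<0$ neither the numerator nor the denominator of the clustering coefficient is concentrated, but we prove that their quotient is almost surely asymptotic to its expectation.
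\end{abstract}

\section{Introduction}
Two features by which models of large networks are commonly judged are a power law for the degrees, emphasised by Barab\'asi and Albert~\cite{BA}, and the tendency of two neighbours of a vertex to be adjacent, emphasised by Watts and Strogatz~\cite{WS}. Preferential attachment was designed to produce the first. This paper is about how much of the second it produces.

We measure this by the clustering coefficient
\[
C(G)=\frac{3N(G)}{D(G)},\qquad D(G)=\sum_{v\in V(G)}\binom{d(v)}2,
\]
where $N(G)$ is the number of triangles of $G$ and $d(v)$ is the degree of $v$. Our graphs may have loops and parallel edges. A loop adds two to the degree, and a triangle is a set of three edges forming a cycle on three distinct vertices.

In M\'ori's graph $G^n_{m,\beta}$~\cite{Mori02,Mori05}, each new vertex brings $m$ edges, and a parameter $\beta>-1$, the attractiveness, sets the exponent of the power law to $3+\beta$. For a close variant of the case $\beta=0$, Bollob\'as and Riordan~\cite{BR} proved that the expected clustering coefficient is asymptotic to $(m-1)(\log n)^2/(8n)$. Eggemann and Noble~\cite{EN} proved that for fixed $\beta>0$,
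\begin{equation}\label{eq:EN}
\E[C(G^n_{m,\beta})]=\frac{3c_1\log n}{c_2n}+O(1/n),
\end{equation}
where
\[
c_1=\frac{m(m-1)(1+\beta)^2(m+m\beta+1)}{\beta^2(2+\beta)},\qquad
c_2=\frac{(2+5\beta)m^2+(2-\beta)m}{2\beta}.
\]
They left unexplained the apparent discontinuity at $\beta=0$. Their proof rests on the concentration of $D$, which fails for $-1<\beta<0$. This is the range that gives the exponents between two and three most often reported for real networks.

Later work on these models has dealt with the numerator and the denominator separately. Ostroumova, Ryabchenko and Samosvat~\cite{ORS} estimated $D$ in a wide class of models, to within a factor $n^{\epsilon}$ when $\beta<0$. Their conclusions about the order of $C$ concern models with a linear number of triangles. For a loopless variant of M\'ori's graph, Garavaglia and Stegehuis~\cite{GS} found the asymptotics of $\E[N]$ for all $\beta>-1$. For the same variant Dey and Terlov~\cite{DT} recently found the limiting distribution of $N$. It is normal for $\beta>0$, whereas for $\beta<0$ the ratio $N/\E[N]$ has a random limit. They also interpolated between the orders of magnitude of $\E[N]$ by letting the attractiveness change as the graph grows. We know of no earlier determination of $\E[C]$ for $\beta<0$ or for $\beta$ tending to zero.

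Our main results cover the whole range $\beta>-1$. Theorem~\ref{th:uniform} states that, uniformly for $\beta$ in any compact set,
\[
\E[C(G^n_{m,\beta})]=K(\beta)\,\Phi\!\left(\frac{\beta\log n}{2+\beta}\right)\frac{(\log n)^2}{n}\left(1+O\!\left(\frac1{\log n}\right)\right),
\]
where $K$ is an explicit positive continuous function and
\begin{equation}\label{eq:Phi}
\Phi(x)=\frac{x\coth(x/2)-2}{x^2}=\sum_{j=1}^\infty\frac4{x^2+4\pi^2j^2},\qquad \Phi(0)=\frac16 .
\end{equation}
Thus the discontinuity is a smooth transition across a window of width $1/\log n$. Theorem~\ref{th:fixed} gives a second term for every fixed $\beta$. For $\beta\neq0$ its error is $O(n^{-1-|\beta|/(2+\beta)}\log n)$, so it both sharpens~\eqref{eq:EN} and extends it to negative $\beta$. Theorem~\ref{th:as} shows that $C/\E[C]\to1$ almost surely and describes the fluctuations. For $\beta<0$ the reason is that $N$ and $D$ carry the same random factor, which cancels. The normal limit in Theorem~\ref{th:as} for $\beta>0$ is the counterpart in M\'ori's graph of the central limit theorem of~\cite{DT}, and is included to complete the picture.

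Instead of summing subgraph probabilities as in~\cite{BR,EN,GS}, we follow three statistics whose conditional expectations obey an exact linear recurrence. The use of rising factorials of shifted degrees comes from M\'ori~\cite{Mori05}, and recurrences and martingales for the sum of squared degrees of his tree were used by Feng and Hu~\cite{FH}. Approximate rate equations that link triangles to the degrees of neighbours appear in the physics literature; see Barrat and Pastor-Satorras~\cite{BP}.

Section~\ref{sec:model} defines the model and the statistics, and Section~\ref{sec:step} derives the recurrence. We solve it in Section~\ref{sec:exp} and prove moment and concentration bounds in Section~\ref{sec:conc}. The theorems on the expectation are stated and proved in Section~\ref{sec:main}, and the fluctuations are treated in Section~\ref{sec:fluct}.

\section{M\'ori's model}\label{sec:model}
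Let $\beta>-1$ and let $G^2_{1,\beta}$ be a single edge. For $t\ge2$, the tree $G^{t+1}_{1,\beta}$ is obtained from $G^t_{1,\beta}$ by adding a vertex and one edge leaving it. The head of this edge is the old vertex $v$ with probability
\[
\frac{d(v)+\beta}{(2+\beta)t-2}.
\]
Fix an integer $m\ge2$. Identifying the vertices of $G^{mn}_{1,\beta}$ in consecutive groups of $m$ gives the graph $G^n_{m,\beta}$, with vertices $v_1,\dots,v_n$. For $\beta>0$ this is exactly the graph of~\cite{EN}. All these graphs are built from one tree process, and $\F_n$ denotes its history up to $G^{mn}_{1,\beta}$. We write $N_n$, $D_n$ and $C_n$ for the values of $N$, $D$ and $C$ on $G^n_{m,\beta}$. Note that $G^1_{m,\beta}$ is deterministic.

The following constants are used throughout:
\begin{gather*}
\gamma=\frac1{2+\beta},\qquad \theta=2\gamma-1=-\frac{\beta}{2+\beta},\qquad \alpha=m(1+\beta),\\
p=\frac{(m-1)\gamma^2}{m},\qquad q=\alpha(\alpha+1),\qquad r=\alpha\gamma,\qquad h=m(4+\beta)(m\beta+1).
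\end{gather*}
Thus $-1<\theta<\gamma<1$, and $\theta$ and $\beta$ have opposite signs. We put $L=\log n$, $\|X\|_s=\E[|X|^s]^{1/s}$ and $\Delta U_n=U_{n+1}-U_n$. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. Implied constants may depend on $m$ and on the exponent of a norm. \emph{Unless $\beta$ is said to be fixed, they are uniform for $\beta$ in any compact subset of $(-1,\infty)$.} In almost sure statements $\beta$ is fixed and the constants may be random.

The \emph{weight} of a vertex of $G^n_{m,\beta}$ is $w(v)=d(v)+m\beta$. Every degree is at least $m$, so every weight is at least $\alpha$. The total weight is $W_n=mn/\gamma-2\ge\alpha n$. For $u\ne v$ let $A(u,v)\le m$ be the number of edges between $u$ and $v$, and let $A(v,v)=0$. Put $S(v)=\sum_uA(u,v)w(u)$ and $M_n=\max_vw(v)$. Besides $N_n$, our statistics are
\[
Q_n=\sum_vw(v)(w(v)+1),\qquad
P_n=\sum_{\{u,v\}}A(u,v)w(u)w(v)=\frac12\sum_vw(v)S(v).
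\]
Substituting $d(v)=w(v)-m\beta$ in the definition of $D_n$ gives
\begin{equation}\label{eq:DQ}
2D_n=Q_n-hn+4(m\beta+1).
\end{equation}
Moreover
\begin{equation}\label{eq:compare}
D_n\asymp Q_n,\qquad Q_n\ge qn,\qquad M_n^2\le Q_n,\qquad Q_n\lesssim P_n\quad(n\ge2).
\end{equation}
The first relation holds because all degrees are at least two. For the last, the graph is connected and has at most $m-1$ loops at each vertex, so $S(v)\ge\alpha\max\{1,d(v)-2m+2\}\gtrsim w(v)+1$.

\section{Adding a vertex to $G^n_{m,\beta}$}\label{sec:step}
In this section we find the conditional mean and the largest possible size of the change in each statistic when $v_{n+1}$ arrives.

\begin{lemma}\label{le:step}
There are deterministic positive sequences
\begin{align*}
\rho_n&=1+2\gamma/n+O(n^{-2}), & q_n&=q+O(n^{-1}),\\
r_n&=r/n+O(n^{-2}), & p_n&=p/n^2+O(n^{-3}),
\end{align*}
with $\rho_n\ge1$ and $q_n\ge q$, such that for $n\ge1$,
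\begin{align*}
\E[Q_{n+1}\mid\F_n]&=\rho_nQ_n+q_n,\\
\E[P_{n+1}\mid\F_n]&=\rho_nP_n+r_nQ_n,\\
\E[N_{n+1}\mid\F_n]&=N_n+p_nP_n.
\end{align*}
\end{lemma}

\begin{proof}
Condition on $\F_n$ and write $W=W_n$. Suppose that $j$ of the $m$ edges leaving $v_{n+1}$ have been placed and that $i$ of them are not loops. The next edge is not a loop with probability $(W+i)/(W+j/\gamma)$, and in that case its head is chosen among $v_1,\dots,v_n$ in proportion to their current weights. So the number $\ell$ of new edges that are not loops is independent of $\F_n$, and $\Pr(\ell\ne m)=O(1/n)$. Given $\ell$, the heads of these edges are $\ell$ draws from a P\'olya urn with initial weights $w(v)$.

Let $X_v$ be the number of times that $v$ is drawn, and put $\pi=\ell(\ell-1)/(W(W+1))$. For $u\ne v$, exchangeability of the draws gives
\begin{gather*}
\E[X_v\mid\ell]=\ell w(v)/W,\qquad \E[X_uX_v\mid\ell]=\pi w(u)w(v),\\
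\E[X_v(X_v-1)\mid\ell]=\pi w(v)(w(v)+1).
\end{gather*}
The new vertex has weight $w'=\alpha+m-\ell$. With all sums taken over old vertices,
\begin{equation}\label{eq:changes}
\begin{split}
\Delta N_n&=\sum_{\{u,v\}}A(u,v)X_uX_v,\\
\Delta Q_n&=\sum_v\bigl(2(w(v)+1)X_v+X_v(X_v-1)\bigr)+w'(w'+1),\\
\Delta P_n&=\sum_vS(v)X_v+\Delta N_n+w'\sum_v\bigl((w(v)+1)X_v+X_v(X_v-1)\bigr).
\end{split}
\end{equation}
Taking expectations proves the three identities with
\[
p_n=\E[\pi],\quad \rho_n=1+\E[2\ell/W+\pi],\quad q_n=\E[w'(w'+1)],\quad r_n=\E[w'(\ell/W+\pi)].
\]
The estimates follow from $W=mn/\gamma-2$ and $\Pr(\ell\ne m)=O(1/n)$.
\end{proof}

\begin{lemma}\label{le:incr}
We have $\max_vS(v)\lesssim Q_n^{3/4}$ and
\[
0\le\Delta N_n\le m^3,\qquad 0\le\Delta Q_n\lesssim M_n\le Q_n^{1/2},\qquad 0\le\Delta P_n\lesssim Q_n^{3/4}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
S(v)^2\le\sum_uA(u,v)\sum_uA(u,v)w(u)^2\le d(v)\,mQ_n\lesssim Q_n^{3/2}.
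\]
The rest follows from~\eqref{eq:changes}, because $\sum_vX_v\le m$.
\end{proof}

Both $\log\rho_n-2\gamma\log(1+1/n)$ and $r_n/\rho_n-r\log(1+1/n)$ are $O(n^{-2})$. We may therefore choose deterministic sequences $\Pi_n\asymp n^{2\gamma}$ and $\sigma_n$ such that
\begin{align*}
\Pi_{n+1}&=\rho_n\Pi_n, & \Pi_n&=n^{1+\theta}(1+O(1/n)),\\
\Delta\sigma_n&=r_n/\rho_n, & \sigma_n&=rL+O(1/n).
\end{align*}
In terms of $x_n=Q_n/\Pi_n$ and $y_n=P_n/\Pi_n$, Lemma~\ref{le:step} reads
\begin{equation}\label{eq:drift}
\begin{gathered}
\E[\Delta x_n\mid\F_n]=q_n/\Pi_{n+1},\qquad
\E[\Delta y_n\mid\F_n]=x_n\Delta\sigma_n,\\
\E[\Delta N_n\mid\F_n]=p_n\Pi_ny_n.
\end{gathered}
\end{equation}

\section{Estimation of Expectations}\label{sec:exp}
We now sum~\eqref{eq:drift}. To keep the estimates uniform near $\beta=0$ we must avoid dividing by $\theta$, so we leave the answers in terms of integrals.

\subsection{Three Integrals}
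For $t\ge0$ let
\[
I(t)=\int_0^te^{\theta u}\,du,\quad H(t)=\int_0^tue^{\theta u}\,du,\quad J(t)=\int_0^tu(t-u)e^{\theta u}\,du,
\]
so that $J'(t)=H(t)$. When no argument is shown, it is $t=L$.

\begin{lemma}\label{le:int}
For $n\ge2$ the following hold.
\begin{enumerate}
\item[(a)] $1+n^\theta\lesssim I\lesssim H\le LI$ and $Ln^\theta\lesssim H$.
\item[(b)] $J=L^2\Phi(\theta L)I$ and $I\lesssim J/L$.
\item[(c)] $0\le H-n^\theta J/I\le2J/L$.
\item[(d)] $\sum_{k\ge n}k^{-1-2\gamma}I(\log k)\lesssim n^{-2\gamma}I$ and $\sum_{k\ge n}k^{-2}H(\log k)\lesssim H/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\theta|<1$ and $L\ge\log2$, we have $1\lesssim I\lesssim H\le LI$. The rest of (a) follows from $n^\theta=1+\theta I$ and $Ln^\theta=I+\theta H$. The identity in (b) is obtained by evaluating the integrals, and the bound follows from $\Phi(x)\asymp1/(1+|x|)$.

By~\eqref{eq:Phi}, $J(t)/I(t)=\sum_j4t^2/(\theta^2t^2+4\pi^2j^2)$. Every term has logarithmic derivative between $0$ and $2/t$, and hence so does the sum. This is (c).

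Finally, rescaling the integrals to $[0,1]$ shows that for $k\ge n$ both $I(\log k)/I$ and $H(\log k)/H$ are at most $((\log k)/L)^2(k/n)^{\max\{\theta,0\}}$. As $\max\{\theta,0\}<\min\{2\gamma,1\}$, this gives (d).
\end{proof}

\subsection{Expectations of $Q_n$, $P_n$ and $N_n$}

\begin{proposition}\label{pr:mean}
There are $\chi_1,\chi_2,\chi_3=O(1)$, depending only on $m$ and $\beta$, such that for $n\ge2$,
\begin{align*}
\E[Q_n]&=n\bigl(qI+\chi_1n^\theta\bigr)+O(I),\\
\E[P_n]&=n\bigl(qrH+\chi_1rLn^\theta+\chi_2n^\theta\bigr)+O(H),\\
\E[N_n]&=pqrJ+\chi_1prH+\chi_2pI+\chi_3+O(H/n).
\end{align*}
Moreover $\E[Q_n]\asymp nI$, $\E[P_n]\lesssim nH$ and $\E[N_n]\lesssim J$.
\end{proposition}

\begin{proof}
We use the following observation three times. If $\Delta U_k=f(\log(k+1))-f(\log k)+O(\epsilon_k)$ with $\sum\epsilon_k<\infty$, then $U_n=f(L)+\chi+O(\sum_{k\ge n}\epsilon_k)$ for some constant $\chi$. Each time, the hypothesis follows from~\eqref{eq:drift}, Taylor's theorem and Lemma~\ref{le:int}(a).

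First take $U_k=\E[x_k]$, $\epsilon_k=k^{-1-2\gamma}$ and
\[
f(t)=q\int_0^te^{-\theta u}\,du=qe^{-\theta t}I(t).
\]
We get $\E[x_n]=qn^{-\theta}I+\chi_1+O(n^{-2\gamma})$, and multiplying by $\Pi_n$ gives the first formula.

Next take $U_k=\E[y_k]$, $\epsilon_k=k^{-1-2\gamma}I(\log k)$ and $f(t)=qre^{-\theta t}H(t)+\chi_1rt$, for which $f'(t)=r(qe^{-\theta t}I(t)+\chi_1)$. By Lemma~\ref{le:int}(d), $\E[y_n]=f(L)+\chi_2+O(n^{-2\gamma}I)$, which gives the second formula.

For the third take $U_k=\E[N_k]$, $\epsilon_k=k^{-2}H(\log k)$ and $f(t)=pqrJ(t)+\chi_1prH(t)+\chi_2pI(t)$, and use Lemma~\ref{le:int}(d) again.

The upper bounds on $\E[Q_n]$ and $\E[P_n]$ now follow from Lemma~\ref{le:int}(a). Also $\E[x_n]\ge\sum_{k<n}q/\Pi_{k+1}\gtrsim n^{-\theta}I$, and $\E[N_n]=\sum_{k<n}p_k\E[P_k]\lesssim\sum_{k<n}H(\log k)/k\lesssim J$.
\end{proof}

Since $p_k\Pi_k=pk^{\theta-1}+O(k^{\theta-2})$, the same comparison with integrals gives two further estimates that we shall need:
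\begin{equation}\label{eq:ab}
a_n:=\sum_{k<n}p_k\Pi_k\sigma_k=prH+O(1),\qquad b_n:=\sum_{k<n}p_k\Pi_k=pI+O(1).
\end{equation}

\section{Moments and Concentration}\label{sec:conc}
Because $D_n$ need not be concentrated, we have to control its negative moments. For $U=Q,P,N$ write $\delta U_n=U_{n+1}-\E[U_{n+1}\mid\F_n]$. By Lemma~\ref{le:step} and~\eqref{eq:compare}, the conditional means of $\Delta Q_n$ and $\Delta P_n$ are $O(Q_n/n)$ and, for $n\ge2$, $O(P_n/n)$. These increments are non-negative, so Lemma~\ref{le:incr} gives
\begin{equation}\label{eq:condvar}
\begin{split}
\E[(\delta Q_n)^2\mid\F_n]&\lesssim Q_n^{3/2}/n\lesssim n^{-3/2}Q_n^2,\\
\E[(\delta Q_n)^4\mid\F_n]&\lesssim Q_n^{5/2}/n\lesssim n^{-5/2}Q_n^4,\\
\E[(\delta P_n)^2\mid\F_n]&\lesssim P_n^{7/4}/n\lesssim n^{-5/4}P_n^2\qquad(n\ge2).
\end{split}
\end{equation}
The last bound in the next lemma is due to M\'ori~\cite{Mori05}; we give the short proof.

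\begin{lemma}\label{le:mom}
For every $s\ge1$ and $n\ge2$,
\begin{gather*}
\|Q_n\|_s\lesssim nI,\qquad \|1/Q_n\|_s\lesssim\frac1{nI},\qquad \|P_n\|_s\lesssim nH,\\
\|N_n\|_s\lesssim J,\qquad \|M_n\|_s\lesssim n^\gamma.
\end{gather*}
\end{lemma}

\begin{proof}
Write $Q_{n+1}=(\rho_nQ_n+q_n)(1+\epsilon)$. Given $\F_n$, the variable $\epsilon$ has mean zero and variance $O(n^{-3/2})$. Also $1+\epsilon\asymp1$ by Lemma~\ref{le:incr}. Taylor's theorem therefore gives $\E[(1+\epsilon)^{\pm s}\mid\F_n]\le1+O(n^{-3/2})$. For positive random variables, Minkowski's inequality holds for $\|\cdot\|_s$ and holds in reverse for $\|\cdot\|_{-s}$. Hence, for a constant $c$,
\begin{align*}
\|Q_{n+1}\|_s&\le(1+cn^{-3/2})\,(\rho_n\|Q_n\|_s+q_n),\\
\|Q_{n+1}\|_{-s}&\ge(1+cn^{-3/2})^{-1}(\rho_n\|Q_n\|_{-s}+q_n).
\end{align*}
Compare these with $\E[Q_{n+1}]=\rho_n\E[Q_n]+q_n$. As $Q_1$ is deterministic and $\prod(1+cn^{-3/2})$ converges, induction gives $\|Q_n\|_s\lesssim\E[Q_n]\lesssim\|Q_n\|_{-s}$. This proves the first two bounds.

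For $n\ge2$ the same argument gives
\[
\|P_{n+1}\|_s\le(1+cn^{-5/4})(\rho_n\|P_n\|_s+r_n\|Q_n\|_s).
\]
Since $P_2\asymp1$, it follows that $\|P_n\|_s\lesssim\E[P_n]\lesssim nH$.

Let $\Lambda_n=\sum_{k<n}p_kP_k$, so that $\|\Lambda_n\|_s\lesssim\E[\Lambda_n]=\E[N_n]\lesssim J$. Summing $N_{k+1}^s-N_k^s\le s(N_k+m^3)^{s-1}\Delta N_k$ over $k<n$ and taking expectations, we obtain
\[
\E[N_n^s]\le s\E[(N_n+m^3)^{s-1}\Lambda_n]\le s(\|N_n\|_s+m^3)^{s-1}\|\Lambda_n\|_s.
\]
So $\|N_n\|_s\lesssim1+\|\Lambda_n\|_s\lesssim J$.

For the last bound we may suppose that $s$ is an integer with $s\gamma\ge2$. Let $T_t$ be the sum of $\prod_{i=0}^{s-1}(d(v)+\beta+i)$ over the vertices of the tree $G^t_{1,\beta}$. Then
\[
\E[T_{t+1}]=\left(1+\frac{s}{(2+\beta)t-2}\right)\E[T_t]+O(1),
\]
whence $\E[T_t]\lesssim t^{s\gamma}$. Finally $M_n^s\le m^sT_{mn}$.
\end{proof}

By~\eqref{eq:drift}, the conditional mean increments of $x_n$ and of $u_n=y_n-\sigma_nx_n$ are the deterministic numbers $q_n/\Pi_{n+1}$ and $-\sigma_{n+1}q_n/\Pi_{n+1}$. So
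\[
\xi_n=x_n-\E[x_n],\qquad \eta_n=u_n-\E[u_n],\qquad \zeta_n=N_n-\Lambda_n
\]
are martingales that vanish at $n=1$. Their increments are
\begin{equation}\label{eq:mincr}
\Delta\xi_k=\frac{\delta Q_k}{\Pi_{k+1}},\qquad
\Delta\eta_k=\frac{\delta P_k-\sigma_{k+1}\delta Q_k}{\Pi_{k+1}},\qquad
\Delta\zeta_k=\delta N_k,
\end{equation}
and
\begin{equation}\label{eq:rep}
\begin{split}
2(D_n-\E[D_n])&=Q_n-\E[Q_n]=\Pi_n\xi_n,\\
N_n-\E[N_n]&=\zeta_n+\sum_{k<n}p_k\Pi_k(\sigma_k\xi_k+\eta_k).
\end{split}
\end{equation}
Let $\mu_k=\E[x_k]$. Then $\mu_1\asymp1$, and $\mu_k\asymp\int_0^{\log k}e^{-\theta u}\,du$ for $k\ge2$. From~\eqref{eq:condvar}, Lemma~\ref{le:mom} and $H\le LI$ we get
\begin{equation}\label{eq:norms}
\|\Delta\xi_k\|_4\lesssim k^{-5/8}\mu_k,\qquad \|\Delta\eta_k\|_2\lesssim k^{-5/8}\mu_k\log(2k),
\end{equation}
while Lemma~\ref{le:incr} gives
\begin{equation}\label{eq:zeta}
\|\Delta\zeta_k\|_2^2\le m^3p_k\E[P_k]\lesssim H(\log k)/k,\qquad \|\zeta_n\|_2^2\lesssim J.
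\end{equation}
We shall use Burkholder's inequality~\cite[Theorem~2.10]{HH} in the form $\|\sum d_k\|_4^2\lesssim\sum\|d_k\|_4^2$, valid for any martingale differences $d_k$.

\begin{proposition}\label{pr:conc}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] For $\beta\ge0$, $\|D_n-\E[D_n]\|_4\lesssim nI/L$.
\item[(b)] For $\beta\le0$, we have $\|\xi_n\|_2+\|\eta_n\|_2\lesssim1$, and these martingales converge almost surely and in mean square to limits $\xi$ and $\eta$. Moreover $\|\xi_n-\xi\|_2\lesssim n^{-1/9}$, and almost surely $\xi_n-\xi=O(n^{-1/9})$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\beta\ge0$ then $e^{-\theta u}$ is non-decreasing in $u$, so $\mu_k\lesssim\mu_n\log(2k)/L$ for $k<n$. Burkholder's inequality and~\eqref{eq:norms} give $\|\xi_n\|_4\lesssim\mu_n/L$, which is (a).

If $\beta\le0$ then $\mu_k\lesssim\log(2k)$, so the increments of both martingales have variance $O(k^{-5/4}\log^4(2k))$. This gives everything in (b) except the last assertion. It also shows that the martingale $\sum k^{1/9}\Delta\xi_k$ is bounded in mean square and so converges almost surely. The last assertion follows by partial summation.
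\end{proof}

For fixed positive $\beta$ we need sharper bounds.

\begin{proposition}\label{pr:pos}
Fix $\beta>0$. Then
\[
\|D_n-\E[D_n]\|_4^2\lesssim n^{2+\theta}\qquad\text{and}\qquad|\Cov(N_n,D_n)|\lesssim n^{1+\theta}.
\]
There is also $\epsilon>0$ such that almost surely $Q_n-\E[Q_n]$ and $P_n-\E[P_n]$ are $O(n^{1-\epsilon})$.
\end{proposition}

\begin{proof}
Here $2\gamma<1$, and $I$ and $H$ are bounded. As $|\delta Q_k|\lesssim M_k$, Burkholder's inequality and Lemma~\ref{le:mom} give
\[
\|\Pi_n\xi_n\|_4^2\lesssim n^{4\gamma}\sum_{k<n}k^{-2\gamma}\lesssim n^{1+2\gamma}=n^{2+\theta}.
\]
By~\eqref{eq:mincr} and~\eqref{eq:rep}, $N_n-\E[N_n]=\sum_{k<n}d_k$, where the $d_k$ are the martingale differences
\[
d_k=\delta N_k+\sum_{j=k+1}^{n-1}\frac{p_j\Pi_j}{\Pi_{k+1}}\bigl(\delta P_k+(\sigma_j-\sigma_{k+1})\delta Q_k\bigr).
\]
The coefficients of $\delta P_k$ and $\delta Q_k$ are $O(1/k)$, because $p_j\Pi_j\lesssim j^{2\gamma-2}$ and $0\le\sigma_j-\sigma_{k+1}\lesssim\log(j/k)$. For $U=Q,P,N$ we have $\E[|\delta U_k|\mid\F_k]\le2\E[\Delta U_k\mid\F_k]$, and so $\E[|d_k|\mid\F_k]\lesssim(P_k+Q_k)/k^2$. By orthogonality of martingale differences and Lemma~\ref{le:mom},
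\[
|\Cov(N_n,Q_n)|\lesssim\sum_{k<n}\Bigl(\frac nk\Bigr)^{2\gamma}\,\frac{\E[M_k(P_k+Q_k)]}{k^2}\lesssim n^{2\gamma}\sum_{k<n}k^{-1-\gamma}\lesssim n^{1+\theta}.
\]

Finally, $P_n-\E[P_n]=\Pi_n(\sigma_n\xi_n+\eta_n)$ and $\mu_k\asymp k^{-\theta}$. So by~\eqref{eq:norms} and Proposition~\ref{pr:mean}, for $U=Q$ and for $U=P$ there are constants $c$ and $\epsilon'>0$ with $\|U_n-cn\|_2\lesssim n^{1-2\epsilon'}$. Choose an integer $s>1/\epsilon'$. Chebyshev's inequality and the Borel--Cantelli lemma give $U_n=cn+O(n^{1-\epsilon'})$ almost surely along the sequence $n=j^s$. This sequence has gaps $O(n^{1-1/s})$ and $U_n$ is non-decreasing, so the last assertion holds with $\epsilon=1/s$.
\end{proof}

\section{Expected clustering coefficient}\label{sec:main}
We are ready for the main results. Define
\[
K(\beta)=\begin{cases}
\dfrac{6(m-1)(1+\beta)}{(2+\beta)^3}&\text{if }-1<\beta\le0,\\[3ex]
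\dfrac{6(m-1)(1+\beta)^2(m+m\beta+1)}{(2+\beta)^2\bigl((2+5\beta)m+2-\beta\bigr)}&\text{if }\beta\ge0.
\end{cases}
\]
Both expressions give $K(0)=3(m-1)/4$. Expanding the definitions shows that $q+h\theta=\gamma m((2+5\beta)m+2-\beta)$, and hence that
\begin{equation}\label{eq:K}
K(\beta)=6pr\quad(\beta\le0),\qquad K(\beta)=\frac{6pqr}{q+h\theta}\quad(\beta\ge0).
\end{equation}

\begin{theorem}\label{th:uniform}
Let $m\ge2$. Uniformly for $\beta$ in any compact subset of $(-1,\infty)$,
\[
\E[C(G^n_{m,\beta})]=K(\beta)\,\Phi\!\left(\frac{\beta\log n}{2+\beta}\right)\frac{(\log n)^2}{n}\left(1+O\!\left(\frac1{\log n}\right)\right).
\]
\end{theorem}

\begin{proof}
The function $\Phi$ is even, so by Lemma~\ref{le:int}(b) we must show that
\begin{equation}\label{eq:goal}
\E[C_n]=\frac{K(\beta)J}{nI}+O\Bigl(\frac{J}{nIL}\Bigr).
\end{equation}

Suppose first that $\beta\ge0$. Then $n^\theta\le I/L$, and so $H\le3J/L$ by Lemma~\ref{le:int}(c). Proposition~\ref{pr:mean}, equation~\eqref{eq:DQ} and the identity $1=n^\theta-\theta I$ give
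\[
\E[N_n]=J\bigl(pqr+O(1/L)\bigr),\qquad 2\E[D_n]=nI\bigl(q+h\theta+O(1/L)\bigr).
\]
By H\"older's inequality, Lemma~\ref{le:mom} and Proposition~\ref{pr:conc}(a),
\[
\left|\E\Bigl[\frac{N_n}{D_n}\Bigr]-\frac{\E[N_n]}{\E[D_n]}\right|
\le\frac{\|N_n\|_2\,\|1/D_n\|_4\,\|D_n-\E[D_n]\|_4}{\E[D_n]}\lesssim\frac J{nIL}.
\]
Together with~\eqref{eq:K} this proves~\eqref{eq:goal}.

Now suppose that $\beta\le0$, so that $I\ge L$ and $J\ge L^3/6$. We show that $N_n$ is close to a deterministic multiple of $Q_n$. Let
\[
\lambda=\frac{prJ}{nI},\qquad Y=N_n-\lambda Q_n.
\]
By Proposition~\ref{pr:mean} and Lemma~\ref{le:int},
\[
\E[Y]=\chi_1pr\bigl(H-n^\theta J/I\bigr)+O(I+J/n)=O(J/L).
\]
By~\eqref{eq:rep},
\[
Y-\E[Y]=\zeta_n+\sum_{k<n}p_k\Pi_k\bigl(\sigma_k(\xi_k-\xi_n)+\eta_k\bigr)+(a_n-\lambda\Pi_n)\xi_n.
\]
We bound the three terms in mean square. By~\eqref{eq:zeta}, the first has norm $O(\sqrt J)=O(J/L)$. By Proposition~\ref{pr:conc}(b), $\|\sigma_k(\xi_k-\xi_n)+\eta_k\|_2\lesssim1$, so the second has norm $O(b_n)=O(I)=O(J/L)$. For the third, $\|\xi_n\|_2\lesssim1$, while~\eqref{eq:ab} and Lemma~\ref{le:int} give
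\[
a_n-\lambda\Pi_n=pr\bigl(H-n^\theta J/I\bigr)+O(1+J/n)=O(J/L).
\]
Thus $\|Y\|_2\lesssim J/L$, and Lemma~\ref{le:mom} yields
\[
\E[N_n/Q_n]=\lambda+\E[Y/Q_n]=\lambda+O\Bigl(\frac J{nIL}\Bigr).
\]
By~\eqref{eq:DQ} and~\eqref{eq:compare}, $|C_n-6N_n/Q_n|\lesssim nN_n/Q_n^2$. The right-hand side has expectation $O(J/(nI^2))$, and $I\ge L$, so~\eqref{eq:goal} follows.
\end{proof}

For $\beta\ne0$ put $\kappa=K(\beta)/|\theta|$. When $\beta>0$ we have $c_1=pqr/\theta^2$ and $2c_2=q/|\theta|-h$. Hence
\[
\kappa=\frac{3c_1}{c_2}\quad(\beta>0),\qquad
\kappa=\frac{6(m-1)(1+\beta)}{|\beta|(2+\beta)^2}\quad(-1<\beta<0).
\]

\begin{theorem}\label{th:fixed}
Fix $m\ge2$ and $\beta>-1$. There is a constant $\kappa'=\kappa'(m,\beta)$ such that if $\beta\ne0$ then
\[
\E[C(G^n_{m,\beta})]=\frac{\kappa\log n+\kappa'}{n}+O\!\left(\frac{\log n}{n^{1+|\beta|/(2+\beta)}}\right),
\]
and if $\beta=0$ then
\[
\E[C(G^n_{m,0})]=\frac{(m-1)(\log n)^2}{8n}+\frac{\kappa'\log n}{n}+O(1/n).
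\]
\end{theorem}

\begin{proof}
Write $\bar D=D_n-\E[D_n]$.

\emph{The case $\beta>0$.} Up to errors $O(Ln^\theta)$, the integrals $H$ and $J$ equal $1/\theta^2$ and $L/\theta^2+2/\theta^3$, and $I=1/|\theta|+O(n^\theta)$. So for some constant $c$, Proposition~\ref{pr:mean} gives
\begin{equation}\label{eq:posmean}
\E[N_n]=c_1L+c+O(Ln^\theta),\qquad \E[D_n]=c_2n+O(n^{1+\theta}).
\end{equation}
We have the identity
\[
\E\Bigl[\frac{N_n}{D_n}\Bigr]=\frac{\E[N_n]}{\E[D_n]}-\frac{\Cov(N_n,D_n)}{\E[D_n]^2}+\frac{\E[N_n\bar D^2/D_n]}{\E[D_n]^2}.
\]
By Proposition~\ref{pr:pos} the second term is $O(n^{\theta-1})$. Since $D_n\gtrsim n$, the third is $O(n^{-3}\|N_n\|_2\|\bar D\|_4^2)=O(Ln^{\theta-1})$. The result follows with $\kappa'=3c/c_2$.

\emph{The case $\beta=0$.} Now $I=L$, $H=L^2/2$, $J=L^3/6$ and $pr=(m-1)/8$. With $\lambda=\E[N_n]/\E[D_n]$, Proposition~\ref{pr:mean} gives
\[
3n\lambda=prL^2+\frac{pr(2\chi_1+h)}qL+O(1).
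\]
The variable $Y=N_n-\lambda D_n$ has mean zero, and $\|Y\|_2\lesssim L^2$ by~\eqref{eq:rep}, \eqref{eq:zeta} and Proposition~\ref{pr:conc}(b). By Proposition~\ref{pr:conc}(a), $\|\bar D\|_4\lesssim n$. Therefore
\[
\left|\E\Bigl[\frac{N_n}{D_n}\Bigr]-\lambda\right|=\frac{|\E[Y\bar D/D_n]|}{\E[D_n]}\le\frac{\|Y\|_2\,\|\bar D\|_4\,\|1/D_n\|_4}{\E[D_n]}\lesssim\frac1n.
\]

\emph{The case $\beta<0$.} Here we follow the quotient itself from one step to the next. We have $0<\theta<\gamma$, $I\asymp n^\theta$ and $H\asymp J\asymp Ln^\theta$. By~\eqref{eq:drift},
\[
z_n=x_n+\sum_{k\ge n}q_k/\Pi_{k+1}=x_n+O(n^{-\theta})
\]
is a martingale. Since $x_n\gtrsim n^{-\theta}$, we have $z_n\asymp x_n$. So by Lemma~\ref{le:mom}, every moment of $z_n$ and of $1/z_n$ is bounded in $n$. By Lemmas~\ref{le:step} and~\ref{le:incr},
\[
z_{n+1}\asymp z_n,\qquad|\Delta z_n|\lesssim n^{-\gamma}z_n^{1/2},\qquad \E[|\Delta z_n|\mid\F_n]\lesssim z_n/n.
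\]
For an adapted sequence $U_n$ it follows that
\[
\Delta\frac{U_n}{z_n}=\frac{\Delta U_n-U_n\Delta z_n/z_n}{z_{n+1}}
=\Bigl(\Delta U_n-\frac{U_n\Delta z_n}{z_n}\Bigr)\Bigl(\frac1{z_n}+O\bigl(n^{-\gamma}z_n^{-3/2}\bigr)\Bigr).
\]
Taking expectations and using $\E[\Delta z_n\mid\F_n]=0$, we get
\begin{equation}\label{eq:ratio}
\begin{split}
\Delta\E\Bigl[\frac{U_n}{z_n}\Bigr]&=\E\Bigl[\frac{\E[\Delta U_n\mid\F_n]}{z_n}\Bigr]+O(n^{-\gamma}R_n),\\
\text{where}\quad R_n&=\bigl\|\E[|\Delta U_n|\mid\F_n]\bigr\|_2+\|U_n\|_2/n.
\end{split}
\end{equation}

Apply this first to $U_n=y_n$. For $n\ge2$ we have $\E[|\Delta y_n|\mid\F_n]\lesssim y_n/n$, so $R_n\lesssim L/n$. Also $\E[x_n/z_n]=1+O(n^{-\theta})$. Because $\theta<\gamma$, equations~\eqref{eq:drift} and~\eqref{eq:ratio} give $\Delta\E[y_n/z_n]=\Delta\sigma_n+O(n^{-1-\theta})$. Thus, for some constant $c$,
\[
\E[y_n/z_n]=\sigma_n+c+O(n^{-\theta}).
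\]
Now apply~\eqref{eq:ratio} to $U_n=N_n$, for which $R_n\lesssim Ln^{\theta-1}$. We find that $\Delta\E[N_n/z_n]=p_n\Pi_n(\sigma_n+c)+O(1/n)$. Summing and using~\eqref{eq:ab},
\[
\E[N_n/z_n]=a_n+cb_n+O(L)=\frac{pn^\theta}{\theta}\Bigl(rL-\frac r\theta+c\Bigr)+O(L).
\]
Finally $2D_n=\Pi_nz_n+O(n)$, and both $D_n$ and $\Pi_nz_n$ are of order $Q_n$. Hence
\[
\Bigl|C_n-\frac{6N_n}{\Pi_nz_n}\Bigr|\lesssim\frac{nN_n}{Q_n^2},
\]
and by Lemma~\ref{le:mom} the right-hand side has expectation $O(Ln^{-1-\theta})$. Since $\kappa=6pr/\theta$, the result follows with $\kappa'=6p(c-r/\theta)/\theta$.
\end{proof}

\section{Fluctuations of the clustering coefficient}\label{sec:fluct}
The last theorem shows that the expectation describes a single run of the process, whatever the sign of $\beta$.

\begin{theorem}\label{th:as}
Fix $m\ge2$ and $\beta>-1$. Then $C_n/\E[C_n]\to1$ almost surely, and the following hold.
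\begin{enumerate}
\item[(a)] If $\beta<0$, then $nC_n-\kappa\log n$ converges almost surely to a finite non-constant random variable.
\item[(b)] If $\beta=0$, then the same is true of $nC_n/\log n-\frac{m-1}8\log n$.
\item[(c)] If $\beta>0$, then $(nC_n-\kappa\log n)/\sqrt{\log n}$ converges in distribution to a normal variable with mean zero and variance $9c_1/c_2^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:zeta}, the martingale $\sum_{k\ge2}J(\log(k+1))^{-3/5}\Delta\zeta_k$ has variance at most a constant times $\int_{\log2}^\infty J'(t)J(t)^{-6/5}\,dt<\infty$. Kronecker's lemma gives
\begin{equation}\label{eq:zetaas}
\zeta_n=o(J^{3/5})\quad\text{almost surely.}
\end{equation}

To show that limits are not constant we use two outcomes of positive probability. In the \emph{star}, all edges leaving $v_2,\dots,v_n$ go to $v_1$, so $Q_n\sim m^2n^2$ and $P_n=O(n^2)$. In the \emph{path}, all edges leaving $v_k$ go to $v_{k-1}$ for $2\le k\le n$, so $Q_n$ and $P_n$ are $O(n)$.

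(a) Since $2\gamma>1$, both $\E[x_n]$ and $\E[u_n]$ converge, the former with error $O(n^{-\theta})$. By Proposition~\ref{pr:conc}(b), almost surely $x_n=x_\infty+O(n^{-\epsilon})$ and $u_n\to u_\infty$, for some $\epsilon>0$ and some random variables $x_\infty,u_\infty$. As $\E[1/x_n]$ is bounded, Fatou's lemma shows that $x_\infty>0$ almost surely. Now $y_k=\sigma_kx_\infty+u_\infty+o(1)$, so~\eqref{eq:zetaas} and~\eqref{eq:DQ} give, after decreasing $\epsilon$ if necessary,
\[
N_n=a_nx_\infty+b_nu_\infty+o(n^\theta),\qquad 2D_n=n^{1+\theta}\bigl(x_\infty+O(n^{-\epsilon})\bigr).
\]
Dividing and using~\eqref{eq:ab}, we obtain
\[
nC_n-\kappa L\to\frac{6p}\theta\Bigl(\frac{u_\infty}{x_\infty}-\frac r\theta\Bigr).
\]
Suppose that $u_\infty/x_\infty$ were almost surely equal to a constant $c$. Then $\eta=c\xi$, and conditioning on $\F_n$ gives $\eta_n=c\xi_n$. So $P_n-(\sigma_n+c)Q_n$ would be deterministic for every $n$. This is impossible, since it is asymptotic to $-rm^2n^2L$ on the star and is $O(nL)$ on the path.

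(b) Put $\xi^*=\chi_1+\xi$. By Propositions~\ref{pr:mean} and~\ref{pr:conc}(b), together with~\eqref{eq:rep} and~\eqref{eq:zetaas}, almost surely
\[
N_n=\tfrac16pqrL^3+\tfrac12pr\xi^*L^2+o(L^2),\qquad 2D_n/n=qL+\xi^*-h+o(1).
\]
Hence $nC_n/L-prL\to pr(2\xi^*+h)/q$. The star and the path show that $\xi_n$ has positive variance for large $n$, and therefore so does $\xi$.

In cases (a) and (b), the first assertion of the theorem now follows from Theorem~\ref{th:fixed}.

(c) By~\eqref{eq:posmean} and Proposition~\ref{pr:pos}, almost surely $P_n=O(n)$, $\Lambda_n=c_1L+O(1)$ and $D_n=c_2n+O(n^{1-\epsilon})$ for some $\epsilon>0$. By~\eqref{eq:zetaas}, $\zeta_n=o(L)$. Thus
\[
nC_n=\kappa L+3\zeta_n/c_2+O(1),
\]
which gives the first assertion. The martingale central limit theorem~\cite[Corollary~3.1]{HH} implies that a martingale with uniformly bounded increments, whose conditional variances up to time $n$ have sum $V_n\sim c_1L$ almost surely, is asymptotically normal with variance $c_1L$. For $\zeta_n$,
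\[
V_n=\Lambda_n+\sum_{k<n}\E[\Delta N_k(\Delta N_k-1)\mid\F_k]-\sum_{k<n}(p_kP_k)^2.
\]
The last sum is almost surely bounded. Since $\Delta N_k\le m^3$, it remains to show that $\sum_k\Pr(\Delta N_k\ge2)<\infty$.

If $\Delta N_k\ge2$, then either the heads of some pair of new edges are joined by at least two edges, or two different pairs of new edges have adjacent heads. In the second case the pairs may overlap or be disjoint. Given $\F_k$, the probability that $j$ specified new edges have specified old heads, not necessarily distinct, is at most a constant times $k^{-j}$ times the product of the weights of those heads. Hence
\[
\Pr(\Delta N_k\ge2\mid\F_k)\lesssim\frac{P_k^*}{k^2}+\frac1{k^3}\sum_vw(v)S(v)^2+\frac{P_k^2}{k^4},
\]
where $P_k^*$ is the sum of $w(u)w(v)$ over the pairs with $A(u,v)\ge2$ in $G^k_{m,\beta}$. By Lemma~\ref{le:incr}, $\sum_vw(v)S(v)^2\lesssim P_kQ_k^{3/4}$. So by Lemma~\ref{le:mom} the last two terms have expectation $O(k^{-5/4})$. The urn formulae in the proof of Lemma~\ref{le:step} give
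\[
\E[P^*_{k+1}\mid\F_k]\le\rho_kP_k^*+O\Bigl(k^{-2}\sum_vw(v)^3\Bigr)\le\rho_kP_k^*+O(k^{-2}Q_k^{3/2}).
\]
Therefore $\E[P_n^*]\lesssim\sum_{k<n}(n/k)^{2\gamma}k^{-1/2}\lesssim Ln^{\max\{2\gamma,1/2\}}$. As $2\gamma<1$, the series $\sum_k\E[P_k^*]/k^2$ converges, which completes the proof.
\end{proof}

\section{Conclusion}
For every fixed $\beta\ne0$ the clustering coefficient of M\'ori's graph has order $(\log n)/n$, both in expectation and almost surely. Making $\beta$ negative raises the number of triangles from a logarithm to a power of $n$, but the same power and the same random factor appear in the denominator. The larger order $(\log n)^2/n$ found by Bollob\'as and Riordan is the top of a narrow peak. Indeed, if $\beta\log n\to\tau\ne0$, then Theorem~\ref{th:uniform} gives
\[
\E[C(G^n_{m,\beta})]\sim\frac{3(m-1)}2\cdot\frac{\tau\coth(\tau/4)-4}{\tau^2}\cdot\frac{(\log n)^2}n.
\]
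The coefficient of $(\log n)^2/n$ is even in $\tau$, tends to $(m-1)/8$ as $\tau\to0$, and decays like $3(m-1)/(2|\tau|)$. This accounts for the discontinuity observed by Eggemann and Noble. We have not found a closed form for $\kappa'$, nor for the distributions of the limits in Theorem~\ref{th:as}(a) and (b).

\end{document}
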